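# Convergent quasinormal-mode expansion of the nonlinear metric–dilaton ringdown of the two-dimensional stringy black hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the late-time evolution of the Mandal–Sengupta–Wadia (MSW) black hole with the metric, dilaton and tachyon fully coupled. For small tachyon data with no incoming radiation, we prove that the nonlinear solution is exactly the sum of a convergent series of quasinormal modes (QNMs), provided the data are real analytic where they meet the event horizon. This condition is also necessary. The tachyon carries the frequencies $-i(N+\frac12)/\sqrt k$, and the metric and dilaton carry $-iN/\sqrt k$, where $k$ is the central-charge parameter. The prefactors are polynomials in time, and no real part appears at any order. The series converges from null infinity down to the singularity, where the mode amplitudes determine the blow-up rate of the curvature.

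## I. Introduction

The relaxation of a perturbed black hole is usually described by a sum of damped exponentials, its quasinormal modes [1]. Because gravity is nonlinear, every pair of modes drives further modes, and a complete description involves an infinite hierarchy. Whether this hierarchy adds up to the actual spacetime is a basic question about ringdown.

The MSW black hole of two-dimensional string theory [2,3] is a natural place to ask it. Gayen and Koley obtained the QNMs of scalar and spinor test fields on this background [4]. Bian and Cui then perturbed the metric and dilaton themselves [5]. They reported numerical frequencies with nonzero real parts and inferred linear stability. However, they fix the conformal gauge before varying the action, which omits two constraint equations. Kim, Lee and Park showed that with these constraints every linear metric–dilaton perturbation is a coordinate change or a change of mass [6]. The frequencies of Ref. [5] therefore do not describe physical modes.

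The geometry does ring when the tachyon, the one propagating field of the theory, is kept. The linear tachyon equation is solvable [7]. Its potential is the critical Pöschl–Teller barrier, whose QNMs are double poles [8]. Tachyon back-reaction has been studied perturbatively, for example in Refs. [9,10].

Convergence of mode sums has mainly been examined in linear theory, notably by Beyer for Pöschl–Teller potentials [11] and recently for the Kerr Green function [12]. Nonlinear modes of Schwarzschild and Kerr black holes are now computed to high perturbative order [13–15]. Emparan et al. construct them to arbitrary order at large dimension, and list the convergence of black-hole perturbation theory among the open problems [16]. Rigorous results for nonlinear waves, such as those of Hintz and Vasy [17], give leading terms and a decaying remainder.

In this paper we prove that the full nonlinear mode series of the MSW black hole converges to the solution of the initial-value problem, and we identify exactly which small data have this property. We know of no earlier result of this kind for a self-gravitating black hole. The main idea is to read off the mode amplitudes at the singularity. We use the shrinking-radius method of Nirenberg and Nishida [18], and a Fuchsian expansion of the kind developed by Kichenassamy and Rendall for Gowdy spacetimes [19]. The estimates needed are proved below.

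Section II introduces the model and states the result. Section III derives the evolution equations, and Sec. IV follows their solution to the singularity. Section V proves convergence and computes the leading modes. Sections VI and VII contain a discussion and a summary.

## II. The MSW black hole and its intrinsic perturbations

In signature $(-,+)$ the effective action is

$$
S=\int d^2x\sqrt{-g}\,e^{-2\phi}\left[R+4(\nabla\phi)^2+4\Lambda^2-(\nabla T)^2-\Lambda^2V(T)\right],
\tag{1}
$$

with $\Lambda=1/\sqrt k$. The standard tachyon potential is $V=-T^2$. We allow any even polynomial $V=-T^2+O(T^4)$, and set $\Lambda=1$.

Put $X=e^{-2\phi}$ and $ds^2=-X^{-1}e^{2w}dx^+dx^-$. The field equations are

$$
\begin{aligned}
&X_{+-}=-e^{2w}(1-V/4),\qquad 2w_{+-}+T_+T_-=0,\\
&2XT_{+-}+X_+T_-+X_-T_+=-\tfrac14e^{2w}V',\\
&\mathcal C_\pm\equiv X_{\pm\pm}-2w_\pm X_\pm+XT_\pm^2=0 .
\end{aligned}
\tag{2}
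$$

The last line contains the two constraints. The equations for $X$ and $T$ imply

$$
\partial_\mp\mathcal C_\pm=-X_\pm(2w_{+-}+T_+T_-).
\tag{3}
$$

Take $v=x^+$ and $X$ as coordinates, and define $F=X_+=X-m$ and $e^\sigma=-e^{2w}/X_-$. Then

$$
ds^2=X^{-1}e^\sigma\left[-(X-m)\,dv^2+dv\,dX\right].
\tag{4}
$$

With $D=\partial_v+F\partial_X$, the constraint $\mathcal C_-=0$ and the equations for $X$ and $T$ become

$$
\sigma_X=XT_X^2,\qquad F_X=e^\sigma(1-V/4),\qquad
2X\partial_X(DT)+DT+FT_X=\tfrac14e^\sigma V'.
\tag{5}
$$

By Eq. (3), these imply the equation for $w$. They also imply that

$$
\mathcal C_+=F_v-F\sigma_v+XT_v(T_v+2FT_X)
\tag{6}
$$

depends only on $v$. It therefore suffices to solve Eq. (5) and to impose $\mathcal C_+=0$ at one point of each ingoing ray.

The MSW black hole is $T=\sigma=0$, $m=M$. Linearizing Eqs. (5) and (6) about it gives $\delta\sigma=\delta\sigma(v)$ and $\delta F=(X-M)\delta\sigma-\delta M$, with $\delta M$ constant. This is a reparametrization of $v$ together with a change of mass, as found in Ref. [6]. The ringdown of the metric and dilaton is thus an entirely nonlinear effect.

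We prescribe a smooth profile $T(0,X)=T_{\rm in}(X)$ for $X\ge\frac12$, vanishing for $X\ge X_1$, where $X_1\ge2$. No radiation comes in later, so $T=\sigma=0$ and $m=1$ outside the outgoing ray through $(0,X_1)$. The value $m=1$ is a choice of the additive constant in $\phi$. Define

$$
\epsilon=\max|XT_{\rm in}'|,\qquad \ell=v-\ln X .
$$

At large $X$, the variable $\ell$ is the retarded time.

**Theorem.** *There is $\epsilon_0>0$, depending only on $X_1$ and $V$, such that the following holds for $\epsilon\le\epsilon_0$.*

*(a) The solution exists for all $v\ge0$ and $X\ge\frac12$. It tends to an MSW black hole of mass $M=1+O(\epsilon^2)$. Its event horizon meets $v=0$ at a point $X_H=1+O(\epsilon^2)$.*

*(b) Suppose $T_{\rm in}$ is real analytic near $X_H$. Then for some $c>0$ the solution extends to the region $X>0$, $(1+X)e^{-v}\le c$, and there it equals the convergent series*

$$
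\begin{aligned}
T&=\sum_{N\ge0}e^{-(N+1/2)v}\,t_N(X,\ell),\\
\sigma&=\sum_{N\ge1}e^{-Nv}\sigma_N(X,\ell),\qquad
m=M+\sum_{N\ge1}e^{-Nv}m_N(X,\ell).
\end{aligned}
\tag{7}
$$

*Here $t_N,\sigma_N,m_N$ are real polynomials of degree at most $N$ in $X$. Their degrees in $\ell$ are at most $2N+1$, $2N$ and $2N$. Their coefficients are bounded by $C^{N+1}$, where $C$ depends on the data but not on $N$.*

*(c) Conversely, if $T$ has such an expansion, then $T_{\rm in}$ is real analytic near $X_H$.*

*(d) In case (b) there are convergent power series $A(z)=\sum A_nz^n$ and $B(z)=\sum B_nz^n$ such that, as $X\to0$ at fixed large $v$,*

$$
T=e^{-v/2}\left[B(e^{-v})-\ell A(e^{-v})\right]+o(1),\qquad
R\sim R_0(v)\,X^{-1-e^{-v}A(e^{-v})^2},
\tag{8}
$$

*with $R_0>0$. The numbers $M$, $A_n$, $B_n$ determine the late-time solution up to a reparametrization of $v$. Any $M>0$ and any real convergent series $A,B$ generate a late-time solution of the form (7).*

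In particular, part (b) applies to every small smooth pulse that vanishes near the horizon. No analyticity is needed elsewhere.

## III. Derivation of the coupled evolution equations

We bring late times to a finite point by setting

$$
z=e^{-v},\qquad \tau=zX=e^{-\ell},\qquad T=\sqrt z\,\chi,\qquad \sigma=zs .
$$

Null infinity is $z=0$, the singularity is $\tau=0$, and timelike infinity is their common endpoint. We have $X\partial_X=\tau\partial_\tau$ and $D=-zL$, where $L=\partial_z+m\partial_\tau$.

Substitution in Eq. (5) gives $s_\tau=\tau\chi_\tau^2$, $m_\tau=\mathcal G$ and

$$
2\tau\partial_\tau L\chi+L\chi+m\chi_\tau=2\mathcal H,
\tag{9}
$$

with sources

$$
\mathcal G=-s\,h(zs)+\chi^2p_1(z\chi^2)e^{zs},\qquad
\mathcal H=\tfrac14s\chi\,h(zs)+\chi^3p_2(z\chi^2)e^{zs}.
\tag{10}
$$

Here $h(y)=\int_0^1e^{\theta y}d\theta$, while $p_1(T^2)=V/(4T^2)$ and $p_2(T^2)=-(V'+2T)/(8T^3)$ are polynomials. The sources are regular at $z=0$.

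We need two first-order forms of these equations. The first uses $a=\tau\chi_\tau$ and $\Pi=ma$:

$$
\tau\chi_\tau=a,\qquad \tau s_\tau=a^2,\qquad m_\tau=\mathcal G,\qquad
\Pi_\tau=\mathcal H-\partial_z\left(a+\tfrac12\chi\right).
\tag{11}
$$

This system is invariant under time translation, which acts as

$$
(z,\tau,\chi,a,s,m)\mapsto\left(z/r_0,\ \tau/r_0,\ r_0^{1/2}\chi,\ r_0^{1/2}a,\ r_0s,\ m\right).
\tag{12}
$$

For the second form, label each outgoing ray by the value $U$ of $X$ at which it leaves $v=0$. Then $L$ is the $z$ derivative at fixed $U$. With $\nu=\partial_U\tau$ and $b=\tau L\chi$, Eq. (9) and the commutator $[\partial_\tau,L]=\mathcal G\partial_\tau$ give

$$
\begin{aligned}
\partial_U(m,s,\chi,b)&=\nu\left(\mathcal G,\ \frac{a^2}{\tau},\ \frac a\tau,\ \frac{b-ma}{2\tau}+\mathcal H\right),\\
L(\tau,\nu,a)&=\left(m,\ \nu\mathcal G,\ \frac{ma-b}{2\tau}+\mathcal H-a\mathcal G\right).
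\end{aligned}
\tag{13}
$$

The data are $(m,s,\chi,b)=(1,0,0,0)$ at $U=X_1$, and $(\tau,\nu,a)=(U,1,UT'_{\rm in}(U))$ at $z=1$.

Conversely, Eq. (13) implies $L(\partial_U\tau-\nu)=0$ and $\partial_U(L\chi-b/\tau)=0$, so the definitions of $\nu$ and $b$ propagate from the data. Also $\mathcal C_+=0$ on the vacuum ray $U=X_1$. Hence a solution of Eq. (13) solves all the field equations.

The right sides of Eq. (13) contain no derivatives and are holomorphic for $\tau\ne0$. Picard iteration and Gronwall's inequality therefore give local existence, uniqueness, smoothness and holomorphic dependence on parameters. They also give continuation as long as the unknowns and $1/\tau$ stay bounded. These statements hold equally when $U$ and $z$ run along paths in the complex plane.

## IV. Asymptotic analysis

### A. Decay along real and complex rays

Fix a small absolute angle $\beta$. Call a piecewise linear path *admissible* if it starts at $U=X_1$, or at $z=1$, and its direction stays within $\beta$ of the negative real direction. Write $x=\operatorname{Re}\tau$. In this subsection, constants depend only on $X_1$ and $V$.

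**Lemma 1.** *Let Eq. (13) hold on the product of two admissible paths, with $|a|\le2\epsilon$ at $z=1$. Suppose that $x>0$ and $|z|^2\le(8X_1+200)x$ throughout. If $\epsilon$ is small, then*

$$
|a|,|b|,|\chi|\le C\epsilon x^{-1/4},\qquad |s|\le C\epsilon^2x^{-1/2},\qquad |m-1|,|\nu-1|\le C\epsilon^2 .
\tag{14}
$$

*Proof.* Let $E=3\epsilon(X_1/x)^{1/4}$. Assume that $|a|,|b|\le E$ and $|m-1|,|\nu-1|\le\beta$ in the past of a point. We show that equality cannot be reached at that point.

Along the two families of paths, $d\tau=\nu\,dU$ and $d\tau=m\,dz$. Thus $x$ decreases, $x\le X_1$, and $d\tau=(1+O(\beta))\,dx$.

Integrating $d\chi=a\,d\tau/\tau$ and $ds=a^2d\tau/\tau$ from $U=X_1$ gives the bounds on $\chi$ and $s$. It follows that $|zs|,|z\chi^2|\le C\epsilon^2$, so Eq. (10) yields

$$
|\mathcal G|\le C\epsilon^2x^{-1/2},\qquad |\mathcal H|\le C\epsilon^3x^{-3/4}.
$$

Since $x^{-1/2}$ is integrable, $|m-1|,|\nu-1|\le C\epsilon^2<\beta$.

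Now use $y=-\ln x$ as the parameter on each path. On the respective paths, Eq. (13) reads

$$
\frac{db}{dy}=-\frac{x}{2\tau}(b-a)+O(\beta+C\epsilon^2)E,\qquad
\frac{da}{dy}=-\frac{x}{2\tau}(a-b)+O(\beta+C\epsilon^2)E,
$$

with absolute implied constants. Put $\gamma=x/|\tau|\in(0,1]$. Then $|x/\tau|=\gamma$ and $\operatorname{Re}(x/\tau)=\gamma^2$. At a first point where $|b|=E$,

$$
\frac{d|b|}{dy}\le\left[\frac{\gamma-\gamma^2}{2}+O(\beta+C\epsilon^2)\right]E
\le\left[\frac18+O(\beta+C\epsilon^2)\right]E<\frac E4=\frac{dE}{dy}.
$$

This is impossible at a first contact. The same argument applies to $a$. $\square$

**Proof of part (a).** On real paths with $X\ge\frac12$ we have $z^2\le z\le2\tau$. The condition $\tau\ge z/2$ persists toward the past, because $m>\frac12$ and $\nu>0$. Lemma 1 therefore continues the solution throughout $\tau\ge z/2$, $\tau>0$. It gives

$$
|T|\le C\epsilon X^{-1/4}e^{-v/4},\qquad |\sigma|\le C\epsilon^2X^{-1/2}e^{-v/2}.
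$$

Moreover $|m_\tau|\le C\epsilon^2\tau^{-1/2}$, and $m$ is continuous at $z=0$ for $\tau>0$. So $m$ has a limit $M=1+O(\epsilon^2)$ as $(z,\tau)\to(0,0)$.

An outgoing ray either reaches $z=0$ with $\tau>0$, or reaches $X=\frac12$ at some $z>0$, or ends at $(0,0)$. The first two possibilities hold on nonempty open sets of labels $U$, so the third must occur. It occurs for only one label, since $\nu>\frac12$. This ray is the event horizon, and its label is $X_H=\int_0^1m\,dz=1+O(\epsilon^2)$. $\square$

### B. Analytic data at a late time

From now on suppose that $T_{\rm in}$ is analytic near $X_H$. The sector

$$
K_\delta=\{\delta-\varrho e^{i\theta}:\ 0\le\varrho\le2\delta,\ |\theta|\le\beta\}
$$

contains the disc of radius $\delta\sin\beta$ about the origin. Choose $\delta$ so small that $T_{\rm in}$ is holomorphic on $X_H+K_\delta$, with $|UT'_{\rm in}|\le2\epsilon$ there.

We reach $U\in X_H+K_\delta$ and $z\in K_\delta$ by following the real axis to the vertex of each sector and then a straight ray. These paths are admissible.

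The hypothesis of Lemma 1 persists as long as $x\ge\delta^2$. Indeed, $|z|\le3\delta$ inside the $z$ sector. For real $z\ge\delta$, we have $\tau\ge z/2$ when $U\ge X_H+\delta$, and $\tau$ changes by at most $4\delta$ inside the $U$ sector. In all cases $|z|\le2x+8\delta$, so $|z|^2\le(8X_1+128)x$.

The solution thus continues until $x=\delta^2$ and obeys Eq. (14), with constants independent of $\delta$. It is holomorphic in the endpoints $(U,z)$, because they enter the integrals along the straight rays as holomorphic parameters.

Put $r_0=\frac18\delta\sin\beta$. For small $\delta$ we have $r_0^{3/2}>\delta^2$. The level curve $\tau=r_0^{3/2}$ meets $z=0$ at a real $U$ within $2r_0^{3/2}$ of $X_H$. It obeys $dU/dz=-m/\nu$, which has modulus below 2. For $|z|\le2r_0$ it therefore stays in $|U-X_H|\le6r_0$, inside the sector. So all fields are holomorphic in $|z|\le2r_0$ on this curve.

After the time translation (12), we have data at $\tau=\tau_0\equiv r_0^{1/2}$ that are holomorphic in $|z|\le2$ and satisfy

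$$
|\chi|,|a|\le C\epsilon r_0^{1/8},\qquad |s|\le C\epsilon^2r_0^{1/4},\qquad |m-1|\le C\epsilon^2 .
\tag{15}
$$

We can make $\tau_0$ as small as we wish by decreasing $\delta$, without decreasing $\epsilon$. By Cauchy's estimate, the absolute Taylor coefficients of each of $\chi$, $s$, $\Pi$ and $m-1$ sum to at most $\frac18$.

### C. Evolution to the singularity

**Lemma 2.** *For small $\tau_0$, Eq. (11) with these data has a solution for $0<\tau\le\tau_0$ that is holomorphic in $|z|\le\frac12$. There are holomorphic functions $A,B,\Sigma$ and $\mu\neq0$ of $z$ such that, uniformly up to errors $O(\tau^{2/3})$,*

$$
a=A,\qquad m=\mu,\qquad \chi=A\ln\tau+B,\qquad s=A^2\ln\tau+\Sigma .
\tag{16}
$$

*Proof.* Let $\lambda=1+\ln(\tau_0/\tau)$. Define a shrinking radius by $\rho'/\rho=\lambda/(4\tau_0)$ and $\rho(\tau_0)=1$. Then $e^{-1/2}\le\rho\le1$.

Consider the Banach algebra of series $f=\sum f_n(\tau)z^n$ with continuous coefficients and norm

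$$
\|f\|=\sum_n\sup_\tau|f_n(\tau)|\rho(\tau)^n .
$$

Three estimates hold:

$$
\begin{aligned}
\Big\|\lambda^{-1}\!\int_\tau^{\tau_0}f\,\frac{d\tau'}{\tau'}\Big\|&\le\|f\|,\\
\Big\|\int_\tau^{\tau_0}\lambda^jf\,d\tau'\Big\|&\le e\,j!\,\tau_0\|f\|,\\
\Big\|\int_\tau^{\tau_0}\lambda\,\partial_zf\,d\tau'\Big\|&\le8\tau_0\|f\| .
\end{aligned}
\tag{17}
$$

The first two follow from the monotonicity of $\rho$ and from $\int_0^{\tau_0}\lambda^jd\tau\le e\,j!\,\tau_0$. The third follows from $\int_\tau^{\tau_0}n\lambda\rho^{-n}d\tau'\le4\tau_0\rho(\tau)^{-n}$ and $\rho>\frac12$.

Take $(\Pi,m)$ in the ball $\|\Pi\|,\|m-1\|\le\frac14$. Set $a=\Pi/m$, and define $\chi$ and $s$ by integrating the first two equations of (11). Then

$$
\|a\|\le\tfrac13,\qquad \|\chi/\lambda\|<\tfrac12,\qquad \|s/\lambda\|<\tfrac14,
$$

and these three functions depend on $(\Pi,m)$ in a Lipschitz manner. The other two equations become the fixed-point problem

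$$
\Pi=\Pi(\tau_0)+\int_\tau^{\tau_0}\left[\lambda\,\partial_z\frac{a+\chi/2}{\lambda}-\mathcal H\right]d\tau',\qquad
m=m(\tau_0)-\int_\tau^{\tau_0}\mathcal G\,d\tau' .
$$

Expanding the exponentials in Eq. (10) writes each source as $\sum_{i\le d}\sum_j\lambda^{i+j}g_{ij}$, where $d$ depends only on $V$. The norm and Lipschitz constant of $g_{ij}$ are at most $C(1+j)4^{-j}/j!$.

By Eq. (17), the integrals have norm and Lipschitz constant $O(\tau_0)$. For small $\tau_0$ the map is therefore a contraction of the ball.

On $|z|\le\frac12$, the fixed point has $a_z,\chi_z=O(\lambda)$ and $\mathcal G,\mathcal H=O(\lambda^de^{\lambda/4})$. Hence $\Pi_\tau,m_\tau=O(\tau^{-1/3})$, and integration gives Eq. (16). $\square$

The curve $\tau=\tau_0$ is spacelike. Every point with $0\le z\le\frac14$ and $0<\tau\le\tau_0$ lies in the domain of dependence of the data, because $d\tau/dz=m\ge\frac34$ on outgoing rays. By uniqueness for Eq. (13), Lemma 2 describes the physical solution there.

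## V. Quasinormal modes and wave functions

### A. Convergence of the mode series

**Lemma 3.** *Let $A,B,\Sigma,\mu$ be holomorphic near $z=0$, with $\mu(0)\ne0$. For small $|z|$ and $\tau$, Eq. (11) has a unique solution, holomorphic in $z$, with the asymptotics (16). Each field is an absolutely convergent series*

$$
f=\sum_{n,p,q\ge0}f_{npq}\,z^n\tau^p\ell^q,\qquad |f_{npq}|\le C^{n+p+1},
\tag{18}
$$

*where $\ell=-\ln\tau$. Only terms with $q\le2(n+p)+d$ occur, with $d=0,1,2$ for $m,\chi,s$ respectively.*

*Proof.* Write $\Pi=\mu A+y_1$ and $m=\mu+y_2$, so that $a-A=(y_1-Ay_2)/(\mu+y_2)$. Let $If=\int_0^\tau f\,d\tau'$ and $Jf=\int_0^\tau f\,d\tau'/\tau'$. The equations and asymptotic conditions take the form

$$
\begin{aligned}
\chi&=B-A\ell+J(a-A),& s&=\Sigma-A^2\ell+J(a^2-A^2),\\
y_1&=I\left[\mathcal H-\partial_z(a+\chi/2)\right],& y_2&=I\mathcal G .
\end{aligned}
\tag{19}
$$

We solve this fixed-point problem for $(y_1,y_2)$ in two spaces at once. In the first, the coefficient $f_n(\tau)$ of $z^n$ is a continuous function, and we put $[f_n]=|f_n|$. In the second, it is a formal series, and we put

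$$
[f_n](\tau)=\sum_{p,q}|f_{npq}|\,\tau^p(2\ell)^q .
$$

In both cases $[\,\cdot\,]$ is submultiplicative, $[If_n]\le I[f_n]$, and $[Jf_n]\le J[f_n]$. For series, the last two inequalities hold because $\int_0^\tau\tau'^p\ell'^q\,d\tau'$ equals $\tau^{p+1}$ times a polynomial in $\ell$ of degree $q$ with positive coefficients.

Choose $r$ so that $A,B,\Sigma,1/\mu$ are holomorphic on $|z|\le2r$ and $\sum_n|(zA^2)_n|r^n\le\frac1{16}$. On $0<\tau\le\tau_1\le e^{-1}$, put $\rho=re^{-\tau/\tau_1}$ and define the complete norms

$$
\|f\|=\sum_n\sup_\tau[f_n]\rho^n,\qquad \|f\|_*=\sum_n\sup_\tau\tau^{-1/2}[f_n]\rho^n .
$$

They satisfy $\|fg\|_*\le\|f\|\,\|g\|_*$ and $\|f\|\le\tau_1^{1/2}\|f\|_*$. A series with finite $\|f\|_*$ has no terms with $p=0$, so $J$ is defined on it. Moreover,

$$
\begin{aligned}
\|Jf\|_*&\le2\|f\|_*,\\
\|I\partial_zf\|_*&\le(e\tau_1/r)\,\|f\|_*,\\
\|I(\ell^jf)\|_*&\le\tfrac43\,8^jj!\,\tau_1^{1/4}\|f\| .
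\end{aligned}
\tag{20}
$$

The first estimate uses the monotonicity of $\rho$. The second uses $\int_0^\tau n\rho^{-n}d\tau'\le\tau_1\rho(\tau)^{-n}$. The third uses $(2\ell)^j\le8^jj!\,\tau^{-1/4}$.

Work in the ball $\|y_1\|_*,\|y_2\|_*\le1$. For small $\tau_1$, the functions $a-A$, $J(a-A)$ and $J(a^2-A^2)$ are bounded and Lipschitz in $\|\cdot\|_*$, with constants independent of $\tau_1$.

The derivative term in Eq. (19) has two parts. The fixed part $I\partial_z[A+(B-A\ell)/2]$ has norm $O(\tau_1^{1/4})$. The remainder has norm and Lipschitz constant $O(\tau_1)$.

In the sources we expand

$$
e^{\theta zs}=e^{\theta z[\Sigma+J(a^2-A^2)]}\sum_j\frac{(-\theta zA^2)^j}{j!}\,\ell^j .
$$

The polynomial factors in Eq. (10) add at most a fixed number $d'$ of powers of $\ell$. By Eq. (20), the norms and Lipschitz constants of $I\mathcal G$ and $I\mathcal H$ are at most

$$
C\tau_1^{1/4}\sum_j(1+j)^{d'}2^{-j}=O(\tau_1^{1/4}).
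$$

For small $\tau_1$ the map is thus a contraction in both spaces.

Summing a series maps the second ball into the first and commutes with Eq. (19). So the sum of the series fixed point is the function fixed point.

Any solution obeying Eq. (16) on $|z|\le2r$ has $\|y_i\|_*=O(\tau_1^{1/6})$, by Cauchy's estimate. For small $\tau_1$ it lies in the ball and therefore equals the series.

Evaluating the norm at $\tau=\tau_1$ gives $|f_{npq}|\le C(e/r)^n\tau_1^{-p}$. The factor 2 in $[f_n]$ gives uniform convergence near each positive $\tau<\tau_1$ in the complex plane. Termwise differentiation is therefore allowed.

Finally, let $\mathcal P_d$ be the closed class of series with $q\le2(n+p)+d$. The index $d$ adds under products. Multiplication by $z$ and the operator $I$ lower it by 2, $\partial_z$ raises it by 2, and $J$ preserves it.

If $m\in\mathcal P_0$ and $\Pi\in\mathcal P_1$, then $a,\chi\in\mathcal P_1$ and $s\in\mathcal P_2$. Equation (10) gives $\mathcal G\in\mathcal P_2$ and $\mathcal H\in\mathcal P_3$. The iteration therefore preserves these classes. $\square$

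**Proof of part (b).** Apply Lemma 3 to the solution of Lemma 2, and use

$$
z^n\tau^p=e^{-(n+p)v}X^p .
$$

Collecting terms with equal $n+p$ gives Eq. (7), with $M=\mu(0)$. The coefficients are real because the data are real for real $z$.

Undoing the time translation rescales $z$ and $\tau$ and shifts $\ell$ by a constant. Since the degrees are $O(N)$, this only changes the constant in the bound $C^{N+1}$. $\square$

### B. Necessity of analyticity

**Proof of part (c).** The bounds on the coefficients and degrees make $T(v_1,X)$ analytic in $X$ near the horizon, for large $v_1$. Relabel the outgoing rays by their value $U'$ of $\tau$ at $z_1=e^{-v_1}$. Equation (13) keeps its form, and $(\tau,\nu,a)$ are analytic in $U'$ at $z=z_1$.

Solve Eq. (13) for $z_1\le z\le1$ with these data, and with the known values of $(m,s,\chi,b)$ on the horizon. Let $U'$ range over a small complex disc about its horizon value.

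If the disc is small, $(m,s,\chi,b)$ stay close to their horizon values. By continuous dependence for ordinary differential equations, so do $(\tau,\nu,a)$. The solution thus exists on the whole strip and is holomorphic in $U'$. For real $U'$ it agrees with the original solution, by uniqueness.

At $z=1$, both $X=\tau$ and $T=\chi$ are then analytic in $U'$, and $\partial X/\partial U'>0$. Hence $T_{\rm in}$ is analytic near $X_H$. $\square$

### C. The amplitudes and the singularity

**Proof of part (d).** The first formula in Eq. (8) is Eq. (16). For the second, introduce the mass function

$$
\mathfrak M=e^{-2\phi}\left[1-(\nabla\phi)^2\right]=X-e^{-\sigma}F .
$$

The field equations give $R=(\nabla T)^2+4\mathfrak M/X-V$, where $(\nabla T)^2=4Xe^{-\sigma}T_X\,DT$.

As $X\to0$, we have $XT_X\to\sqrt zA$ and $X\,DT\to-\mu\sqrt zA$. Therefore

$$
R\sim4\mu(1-zA^2)\,\frac{e^{-\sigma}}{X},\qquad e^{-\sigma}\sim e^{-z\Sigma}(zX)^{-zA^2}.
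$$

This proves Eq. (8).

Next insert Eq. (16) in Eq. (6) and let $X\to0$. The logarithms cancel, and $\mathcal C_+=0$ becomes

$$
(z\Sigma)'-\mu'/\mu=A^2+AB+2zAB' .
\tag{21}
$$

This determines $\Sigma$ from $A$, $B$ and $\mu$. The analytic reparametrization $d\tilde v=(\mu/M)\,dv$ makes $\mu$ constant, so $\mu-M$ carries no physical information.

Conversely, given $M$, $A$ and $B$, set $\mu=M$ and solve Eq. (21) for $\Sigma$. Lemma 3 then produces a solution of all the field equations. $\square$

To identify the amplitudes, linearize Eq. (11) about $m=M$. For $A=0$ and $B=z^n$, write $\chi=\sum_pc_pz^{n-p}\tau^p$. Then

$$
M(p+1)^2c_{p+1}=(p-n)\left(p+\tfrac12\right)c_p ,
$$

and hence

$$
T=e^{-(n+1/2)v}\,{}_2F_1\!\left(-n,\tfrac12;1;X/M\right).
\tag{22}
$$

This is the $n$th linear QNM. It is regular on the horizon, and $\sqrt X\,T$ tends to a multiple of $e^{-(n+1/2)\ell}$ at null infinity. The choice $A=z^n$, $B=0$ gives its logarithmic partner. Thus $A_n$ and $B_n$ are the two amplitudes of the $n$th double pole.

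Each iteration of Eq. (19) fixes one more power of $\tau$. Every nonlinear wave function in Eq. (7) therefore follows from finitely many elementary integrals.

At lowest order, $T\simeq e^{-v/2}Q$ with $Q=B_0-A_0\ell$. Write $\mu_1=\mu'(0)$. Equations (19) and (21) give

$$
\sigma_1=A_0(Q+A_0)+\frac{\mu_1}{M},\qquad
m_1=\mu_1\left(1-\frac XM\right)-\frac X4\left[(Q+A_0)^2+A_0^2\right].
$$

The gauge constant $\mu_1$ cancels in the mass function. At fixed $X$,

$$
\mathfrak M=M+e^{-v}\left\{(X-M)A_0(Q+A_0)-\frac X4\left[(Q+A_0)^2+A_0^2\right]\right\}+O(v^4e^{-2v}).
\tag{23}
$$

This is the fundamental mode of the metric and dilaton. At $X=M$ it is nonzero unless $A_0=B_0=0$.

Finally, we check that ordinary pulses excite this mode. Let $T_{\rm in}=\epsilon f$, with $f$ fixed and compactly supported in $X>1$. For small $\epsilon$, the parameters $\delta$ and $r_0$ of Sec. IV can be kept fixed.

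The functions $\chi/\epsilon$, $a/\epsilon$ and $b/\epsilon$ obey the linearized equations up to $O(\epsilon^2)$. By Gronwall's inequality in Sec. IV B and the contraction in Lemma 2, $A/\epsilon$ tends to its linear value.

With $\tau=U-1+z$, the linear equation is $2\tau\,\partial_UL\chi+\partial_U\chi+L\chi=0$. Integration by parts shows that it is solved by

$$
\chi=\int_0^\infty\frac{H(U+\xi)\,d\xi}{\sqrt{\xi(\xi+\tau)}} .
$$

Abel inversion at $z=1$ gives

$$
H(U)=-\frac{\sqrt U}{\pi}\int_U^\infty \frac{T'_{\rm in}(X)\,dX}{\sqrt{X-U}} .
$$

As $\tau\to0$, we have $\chi= -H(1-z)\ln\tau+O(1)$. Consequently,

$$
A(z)=\frac{\epsilon\sqrt{1-z}}{2\pi}\int\frac{f(X)\,dX}{(X-1+z)^{3/2}}+o(\epsilon).
\tag{24}
$$

Every sufficiently weak pulse with $f\ge0$ and $f\not\equiv0$ thus has $A_0>0$. For these pulses, the rates $ve^{-v/2}$ for the tachyon and $v^2e^{-v}$ for the geometry are attained.

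## VI. Discussion and outlook

Restoring units sends $v$ to $v/\sqrt k$. The resulting spectrum is as follows.

| Perturbation | Frequencies | Degree of the prefactor in time |
|---|---|---|
| Metric and dilaton without tachyon | none [6] | — |
| Tachyon with full back-reaction | $-i(N+\frac12)/\sqrt k$, $N\ge0$ | at most $2N+1$ |
| Metric and dilaton driven by the tachyon | $-iN/\sqrt k$, $N\ge1$ | at most $2N$ |

The frequencies are independent of the mass and of the tachyon self-couplings. The damping rates decrease exactly as $1/\sqrt k$. The nonlinear tachyon frequencies coincide with linear overtones, and these resonances produce only powers of time.

At fixed $X$, the $N$th term of Eq. (7) is bounded by $C(Cv^2e^{-v})^N$. At a fixed late time, adding modes therefore reduces the error geometrically. Part (c) shows the limit of such a description: a smooth profile that is not analytic at the horizon has no expansion of this kind, however small it is.

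Equation (8) ties the ringdown to the interior. An and Gajic showed that late-time tails control the curvature blow-up rate in spherical Einstein–scalar collapse [20]; Li gave a related Kasner description [21]. Here the relation is an identity: the blow-up exponent exceeds 1 by exactly $e^{-v}\left(\sum_nA_ne^{-nv}\right)^2$.

The theorem concerns the classical equations of the action (1), without $\alpha'$ or loop corrections. It assumes small data and an even potential, and we have not optimized the time at which convergence begins. Large data, cubic tachyon couplings and charged black holes are not covered.

## VII. Summary

The metric and dilaton of the MSW black hole have no linear QNMs, but they ring nonlinearly in response to the tachyon. For small data, the coupled solution equals a convergent series of purely damped modes if and only if the data are analytic at the event horizon. The wave functions are polynomials given by an explicit recursion. The series holds outside and inside the black hole, and its amplitudes determine the rate at which the curvature diverges.
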